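\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Smp}{\mathsf{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\mc}[1]{\mathcal{#1}}

\title{Limits of Graphs of Arbitrary Density via Induced Edge Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop a limit theory for graphs of arbitrary density based on the subgraphs induced by a fixed number of random edges. We show that these samples converge precisely when the number of homomorphisms from every $H$ converges at its extremal scale $m^{\rho^*(H)}$, where $m$ is the number of edges and $\rho^*$ is the fractional edge cover number. This follows from a sampling lemma valid for all hypergraphs: the structure induced by $\mathrm{poly}(1/\epsilon)$ random edges determines any such count to within $\epsilon m^{\rho^*(H)}$, with no access to degrees or neighbors. For graphs we identify all the limits. They form a compact space of \emph{stratified graphons}, which combine hubs, graphons on infinite measure spaces, and bipartite components at infinitely many scales. Finally, we prove a de Finetti theorem showing that a single symmetry characterizes these limits and their mixtures: given the sampled graph, all of its edge covers are equally likely to be the sampled edges. This characterization fails for hypergraphs.
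\end{abstract}

\section{Introduction}\label{sec:intro}

A theory of graph limits describes what a small random summary reveals about a large graph. Sampling vertices leads to graphons~\cite{LS,Lov}, which describe dense graphs. Keeping each vertex of a graph having $m$ edges with probability of order $m^{-1/2}$ leads to graphexes~\cite{CF,VR,BCCH,BCCV}, which describe structure among vertices of degree about $\sqrt m$. Levin and Chandrasekaran~\cite{LC} recently used random quotients, or equivalently random edges, to define grapheurs. These describe hubs, which are vertices of degree about $m$.

Each of these theories works at one scale. Consider the disjoint union of the clique $K_{n^2}$, the complete bipartite graph $K_{n,n^3}$, and the star $K_{1,n^4}$. Every component carries a constant fraction of the edges. The graphon limit is zero, the graphex limit records only the clique, and the grapheur limit records only the star. As~\cite{LC} observes, grapheurs form a compact space but detect only stars in simple graphs, while graphexes do not form a compact space and lack a characterization of their testable parameters.

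We show that all these scales can be treated together. We sample a few edges and record \emph{all adjacencies among their endpoints}. The resulting theory has the main features of graphon theory: an equivalence between sampling and counting, a compact space of explicit limit objects, a characterization of testability, and a de Finetti theorem. It requires no assumption on density or degrees.

\subsection{Our Contributions}

Fix $r\geq2$. An \emph{$r$-graph} $G$ is a finite nonempty set of ordered $r$-tuples, called edges. Its vertices are the entries of these tuples, and $m(G)=|G|$. A \emph{graph} is a symmetric $2$-graph without loops, so that $m(G)$ counts each undirected edge twice.

A \emph{covered $r$-graph} is an $r$-graph together with a list $e_1,\ldots,e_k$ of its edges that covers every vertex. We identify covered $r$-graphs related by an isomorphism respecting the lists, so there are finitely many for each $k$.

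\begin{definition}
The \emph{induced edge sample} $\Smp_k[G]$ is obtained by drawing $e_1,\ldots,e_k$ independently and uniformly from $G$, and taking the $r$-graph induced by $G$ on their vertices together with this list. A sequence $(G_n)$ with $m(G_n)\to\infty$ is \emph{edge-convergent} if $\Smp_k[G_n]$ converges in distribution for every $k$.
\end{definition}

\subsubsection{Counting and Edge Convergence (Section~\ref{sec:counting})}

A \emph{fractional edge cover} of an $r$-graph $H$ assigns weights $w_e\geq0$ to its edges so that $\sum_{e\ni v}w_e\geq1$ for every vertex $v$. Let $\rho^*(H)$ be the least possible total weight. The number $\hom(H;G)$ of homomorphisms from $H$ to $G$ is at most $m(G)^{\rho^*(H)}$, and this exponent is optimal~\cite{Alon81,FK,AGM}. We therefore define the \emph{cover density}
\[
t(H;G)=\frac{\hom(H;G)}{m(G)^{\rho^*(H)}}\in[0,1].
\]
No other power of $m(G)$ gives a ratio that is bounded and does not always tend to zero. For comparison, the exponent used in~\cite{LC} is the number of undirected edges of $H$, which among connected graphs equals $\rho^*(H)$ only for stars.

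\begin{theorem}\label{thm:equiv}
A sequence of $r$-graphs $(G_n)$ with $m(G_n)\to\infty$ is edge-convergent if and only if $t(H;G_n)$ converges for every $r$-graph $H$.
\end{theorem}

The case $r=3$ contains quotient convergence of weighted directed graphs, see Example~\ref{ex:grapheur}.

\subsubsection{Limit Objects for Edge Convergence (Section~\ref{sec:limits})}

We next describe the limits of graphs. They have edges at hubs, edges lying in dense pieces, and remaining edges, which we call dust.

\begin{definition}\label{def:strat}
A \emph{stratified graphon} $\bW$ consists of the following measurable data.
\begin{enumerate}[align=left,font=\emph]
\item[(Hubs)] A countable set $\mc H$ with a symmetric irreflexive adjacency relation, and a weight $c_B\geq0$ for each nonempty finite $B\subseteq\mc H$.
\item[(Units)] Standard Borel spaces $\Omega$ and $D$, with a $\sigma$-finite measure $\mu$ and a finite measure $\nu$, respectively. A point of $\Omega$ is a \emph{core unit} and has one vertex. A point of $D$ is a \emph{dust unit} and has two adjacent vertices. Every vertex of a unit has a \emph{height} in $[-1,1]$ and a set of neighbors in $\mc H$. The two heights in a dust unit sum to zero.
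\item[(Kernel)] A symmetric probability kernel $\kappa$ assigning to each pair of units a random set of edges between them. For almost every pair, almost surely the heights at the ends of each such edge have sum at most zero, and the sum is negative unless both units are core units.
\end{enumerate}
For $x,y\in\Omega$, let $h(x)$ be the height of $x$, let $W(x,y)$ be the probability that $\kappa$ joins $x$ to $y$, and set $W_0(x,y)=W(x,y)\one[h(x)+h(y)=0]$. We require
\[
2\sum\nolimits_B|B|c_B+\nu(D)+\int W_0\,d(\mu\otimes\mu)=1.
\]
\end{definition}

The sample $\Smp_k[\bW]$ is generated as follows. Each of the $k$ edges is independently one of three kinds, according to the three summands above:
\begin{itemize}
\item an edge from a hub $v$ to a new vertex whose neighborhood is $B$, with probability $2c_B$ for each $v\in B$;
\item a dust unit drawn from $\nu$;
\item an edge between two new core units drawn from $W_0\,d(\mu\otimes\mu)$.
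\end{itemize}
Each edge is oriented uniformly at random. Units belonging to different edges are joined by independent draws from $\kappa$, and adjacencies to the sampled hubs are the prescribed ones.

Informally, a vertex of height $h$ stands for a class of about $m^{1/2+h/4}$ vertices. The core units of height zero form an integrable graphon on a $\sigma$-finite space, as in~\cite{BCCH}. Those of heights $\pm h\neq0$ form an unbalanced bipartite graphon. Edges whose heights have negative sum are a vanishing fraction of all edges, yet they contribute to cover densities.

\begin{theorem}\label{thm:limits}
Say that $G_n\to\bW$ if $\Smp_k[G_n]\to\Smp_k[\bW]$ in distribution for every $k$.
\begin{enumerate}
\item Every edge-convergent sequence of graphs converges to a stratified graphon.
\item Every stratified graphon is the limit of a sequence of graphs $(G_n)$ with $m(G_n)=2n$.
\item The space of stratified graphons, identified when their samples have the same laws, is compact under convergence of samples.
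\end{enumerate}
\end{theorem}

\subsubsection{A Sampling Lemma and Property Testing (Section~\ref{sec:sampling})}

The difficult direction of Theorem~\ref{thm:equiv} holds with polynomial bounds.

\begin{theorem}[Sampling lemma]\label{thm:sampling}
For every $r$-graph $H$ there is a constant $C$ with the following property. For all $\epsilon\in(0,1/2)$ and $k\geq\epsilon^{-C}$ there is a function $\widehat t$ such that every $r$-graph $G$ satisfies
\[
\EE\,\big|\widehat t(\Smp_k[G])-t(H;G)\big|\leq\epsilon.
\]
\end{theorem}

This is not immediate even for triangles, because $\rho^*(K_3)=3/2$ and one cannot sample half an edge. Importance sampling would apply if degrees were known, but the sample does not determine them. For instance, attach $n^2$ leaves to $K_n$, spread evenly either over all its vertices or over $\sqrt n$ of them. The two sequences have the same limit, although the degrees of typical clique vertices differ by a factor of two.

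As a consequence, the parameters that can be tested from induced edge samples are exactly the uniform limits of linear combinations of cover densities (Corollary~\ref{cor:testing}). We obtain $\widehat t$ from a minimax argument and make no claim about the time needed to compute it.

\subsubsection{Cover-Consistent Random Graph Models (Section~\ref{sec:models})}

Our last result characterizes the laws of edge samples without reference to an underlying graph.

\begin{definition}
A \emph{model} is a sequence $(\Smp_k)$ of random covered graphs in which $\Smp_k$ is the part of $\Smp_{k+1}$ induced by its first $k$ listed edges. It is \emph{cover-consistent} if $\PP[\Smp_k=F]$ depends only on $k$ and the isomorphism type of the graph underlying $F$. It is \emph{local} if disjoint sets of indices induce independent covered graphs.
\end{definition}

\begin{theorem}\label{thm:definetti}
The local cover-consistent models are exactly the samples of finite graphs and of stratified graphons. In particular, each of them is a limit of samples of finite graphs. Every cover-consistent model is a unique mixture of local ones.
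\end{theorem}

For neighborhood sampling in bounded-degree graphs, the corresponding assertion is the Aldous--Lyons conjecture~\cite{AL}, which is false~\cite{BCLV,BCV}. Theorem~\ref{thm:definetti} also fails for $3$-graphs (Proposition~\ref{prop:counter}). For graphs, it gives a convergent hierarchy of finite bounds for extremal problems with a prescribed number of edges (Corollary~\ref{cor:hierarchy}).

\subsection{Related Work}

\paragraph{Edge sampling and graph limits.} Induced edge sampling is used in practice to summarize networks~\cite{ANK}, but we know of no limit theory for it. Orbanz~\cite{Orb} studies the symmetries generated by sampling algorithms, and shows that sampling edges of a simple graph \emph{without} the induced adjacencies reveals only degree information. Grapheurs~\cite{LC} are the limits for that sampling scheme. Like grapheurs, stratified graphons do not distinguish between sequences of bounded degree, all of which converge to isolated dust.

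\paragraph{Counting with a given number of edges.} The scale $m^{\rho^*(H)}$ was found by Alon~\cite{Alon81} and by Friedgut and Kahn~\cite{FK}, and is known in database theory as the AGM bound~\cite{AGM}. Kuang, Sun, Wang and Zeng~\cite{KSWZ} recently proved Alon's conjecture~\cite{Alon86} that the maximum count at this scale has a leading constant. That work and~\cite{Zeng} analyze extremal graphs through constructions at several scales, whereas we describe all sequences. Assadi, Kapralov and Khanna~\cite{AKK} estimate subgraph counts at this scale using degree and neighbor queries in addition to random edges and adjacency queries.

\paragraph{Techniques.} Lemma~\ref{lem:tails} adapts the stability argument for Shearer's inequality of Ellis, Friedgut, Kindler and Yehudayoff~\cite{EFKY}. Section~\ref{sec:estimating} uses the idea of pinning variables to remove correlations~\cite{Mon,RT}. The passage from an identity on cycles to a product formula is familiar from entropic optimal transport~\cite{BL,BGN}. Our heights are related to the ordering of poset limits in~\cite{HMPP}.

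\subsection{Notation and Preliminaries}

We write $[n]=\{1,\ldots,n\}$, and use $\Ent$, $I$ and $\KL$ for entropy, mutual information and relative entropy. The positive constants $c,C$ may change from line to line. They depend only on the pattern being counted.

We use the following consequence of Shearer's inequality~\cite{FK,AGM}. If $Z$ is a finite set of maps defined on the vertices of $H$, if $Z_e$ is the set of their restrictions to $e$, and if $w$ is a fractional edge cover, then
\begin{equation}\label{eq:agm}
|Z|\leq\prod\nolimits_e|Z_e|^{w_e}.
\end{equation}

We also use the Aldous--Hoover theorem~\cite[Thm.~7.22]{Kal}. A jointly exchangeable array $(P_{ij})_{i\neq j}$ has the law of $(f(U_\emptyset,U_i,U_j,U_{ij}))_{i\neq j}$ for some measurable $f$, where the \emph{latent variables} $U_\emptyset$, $U_i$ and $U_{ij}=U_{ji}$ are independent and uniform on $[0,1]$.

\section{Edge Convergence: Sampling and Counting Views}\label{sec:counting}

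We start with three examples, and then deduce Theorem~\ref{thm:equiv} from the sampling lemma.

\begin{example}[Dense graphs]
Suppose growing graphs $G_n$ converge in the dense sense to a graphon $W$ with $p=\int W>0$. Then $G_n\to\bW$, where $\bW$ has no hubs or dust, $\Omega=[0,1]$, the measure $\mu$ is $p^{-1/2}$ times Lebesgue measure, and $h=0$. If $\rho^*(H)=|V(H)|/2$, then $t(H;G_n)$ tends to the usual density of $H$ in $W$ divided by $p^{|V(H)|/2}$.
\end{example}

\begin{example}[A continuum of scales]
Join distinct $i,j\in[n]$ when $ij\leq n$, so that the degrees follow Zipf's law. This graph has about $n\log n$ edges and no hubs. A random edge has the form $(n^u,n^{1-u+o(1)})$ with $u$ asymptotically uniform on $[0,1]$. The limit therefore consists of dust, with $D=[0,1]$ and heights $\pm(u-1/2)$. Vertices of different units are adjacent exactly when their heights have negative sum.
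\end{example}

\begin{example}[Grapheurs]\label{ex:grapheur}
Given a directed multigraph $G$ with $m$ edges, form a $3$-graph $\widehat G$ by appending a new private vertex to each edge. For a multigraph $H$, the number $\rho^*(\widehat H)$ is the number of edges of $H$. Hence $t(\widehat H;\widehat G)$ is the homomorphism number $\hom(H;G/m)$ of~\cite{LC}. Conversely, $\Smp_k[\widehat G]$ records only coincidences among the sampled vertices, so its probabilities are linear combinations of these numbers up to an error $O(1/m)$. By~\cite[Thm.~1.2]{LC}, when $m\to\infty$ edge convergence of $(\widehat G_n)$ is exactly quotient convergence of $(G_n)$.
\end{example}

\begin{proof}[Proof (Theorem~\ref{thm:equiv}).]
Suppose $(G_n)$ is edge-convergent. For each $\epsilon$, Theorem~\ref{thm:sampling} places $t(H;G_n)$ within $\epsilon$ of the convergent sequence $\EE\,\widehat t(\Smp_k[G_n])$. Thus it converges.

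Conversely, let $F$ be a covered $r$-graph with $k$ listed edges. The lists in $G^k$ that produce $F$ correspond bijectively to the induced embeddings of $F$ in $G$. Writing $\mathrm{ind}(F;G)$ for their number, we have
\begin{equation}\label{eq:ind}
\PP[\Smp_k[G]=F]=\mathrm{ind}(F;G)/m(G)^k.
\end{equation}
By inclusion--exclusion, $\mathrm{ind}(F;\cdot)$ is a linear combination of functions $\hom(F';\cdot)$, where $F'$ arises from $F$ by adding edges and identifying vertices. Each $F'$ is covered by $k$ edges, so $\rho^*(F')\leq k$. Hence~\eqref{eq:ind} is a linear combination of terms $t(F';G)\,m(G)^{\rho^*(F')-k}$, all of which converge along $(G_n)$.
\end{proof}

\section{Limits of Edge-Convergent Graph Sequences}\label{sec:limits}

Here we realize every stratified graphon by finite graphs. The converse rests on Proposition~\ref{prop:rep}, which is proved independently in Section~\ref{sec:rep}.

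\begin{proof}[Proof (Theorem~\ref{thm:limits}).]
We begin with the second statement. Restrict $\mu$ to a set of finite measure, keep finitely many weights $c_B$ and the hubs they involve, and renormalize. This conditions each sampled edge on an event whose probability can be made arbitrarily close to one. By a diagonal argument, we may thus assume that $\mu$ and $\mc H$ are finite.

Draw $\lfloor N\mu(\Omega)\rfloor$ core units and $\lfloor N^2\nu(D)/2\rfloor$ dust units independently from the normalized measures, and join them by independent draws from $\kappa$. Call this graph the \emph{template}. Call an edge \emph{tight} if its heights sum to zero. Almost surely, the tight edges are the edges inside dust units and the edges between core units of opposite heights, and all other edges have negative sum.

For a large integer $\Lambda$, replace each template vertex of height $h$ by $\lfloor\Lambda^{2+h}\rfloor$ nonadjacent twins. Add the hubs with their prescribed adjacencies, and for each $B$ add $\lfloor c_BN^2\Lambda^4\rfloor$ vertices with neighborhood $B$. As $\Lambda\to\infty$, each tight edge becomes $(1+o(1))\Lambda^4$ edges. The other template edges, and the edges from hubs to hubs or units, contribute $o(\Lambda^4)$ in total. Moreover, with probability tending to one no vertex other than a hub is sampled twice. In the limit we are therefore sampling oriented tight edges with weight $1$, and oriented hub edges $(v,B)$ with weight $c_BN^2$.

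Fix a covered graph $F$ with $k$ listed edges. Let $Y_F$ be $N^{-2k}$ times the total weight of the lists of $k$ such edges that use no unit twice and produce $F$. The definition of $\Smp_k[\bW]$ gives $\EE Y_F\to\PP[\Smp_k[\bW]=F]$ as $N\to\infty$. Two terms of $Y_F$ are independent unless they share a unit, so $\mathrm{Var}\,Y_F=O(1/N)$. The lists that repeat a unit have normalized weight $O(1/N)$. Hence there are templates whose blow-ups approximate the law of $\Smp_k[\bW]$ as closely as desired.

For a fixed template, the edge counts for consecutive values of $\Lambda$ have ratio tending to one. Adding a vanishing fraction of isolated edges thus achieves every large edge count. A diagonal argument proves the second statement.

By~\eqref{eq:ind}, the samples of a finite graph are local and cover-consistent, and they satisfy $\PP[e_1=e_2]=1/m(G)$. Locality and cover consistency pass to limits. So the limit of an edge-convergent sequence is a local cover-consistent model with $\PP[e_1=e_2]=0$. By Proposition~\ref{prop:rep}, every such model is sampled from a stratified graphon, which proves the first statement. Together with the second statement, this identifies stratified graphons with these models. They form a closed subset of a countable product of simplices, which proves the third statement.
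\end{proof}

By Theorem~\ref{thm:sampling}, cover densities extend continuously to stratified graphons. They can be read off from the blow-ups above. For example, the triangles that contribute at scale $\Lambda^6$ are those with three tight edges, so
\[
t(K_3;\bW)=\int_{\{h=0\}^3}W(x,y)W(y,z)W(z,x)\,d\mu^{\otimes3}.
\]

\section{The Sampling Lemma and Property Testing}\label{sec:sampling}

In Section~\ref{sec:reduction} we remove the hubs, reducing Theorem~\ref{thm:sampling} to patterns in which every vertex is covered with weight exactly one. We treat these in Section~\ref{sec:estimating} and turn to property testing in Section~\ref{sec:testing}. The proofs of three lemmas are deferred to Section~\ref{sec:missing}.

\subsection{Reduction to Exact Covers}\label{sec:reduction}

An \emph{exact cover} is a finite indexed family $\mc E$ of nonempty subsets of $[n]$, with weights $w_e>0$, such that $\sum_{e\ni b}w_e=1$ for all $b\in[n]$ and no two elements lie in exactly the same members of $\mc E$. It follows that for any $a\neq b$ some $e\in\mc E$ contains $b$ but not $a$. We set $w_0=\min_ew_e$, and note that $\sum_ew_e\leq n$.

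An \emph{instance} consists of finite sets $X_1,\ldots,X_n$, nonempty relations $R_e\subseteq\prod_{b\in e}X_b$, and a set $Z\subseteq\prod_bX_b$ whose elements satisfy $x_e\in R_e$ for all $e$. Its \emph{value} is
\[
\tau=|Z|\Big/\prod\nolimits_e|R_e|^{w_e},
\]
which is at most one by~\eqref{eq:agm}. Given a list of elements of each $X_b$, their \emph{table} records which tuples assembled from these lists belong to each $R_e$ and to $Z$.

\begin{proposition}\label{prop:exact}
For every exact cover there is a constant $C$ with the following property. For all $\epsilon\in(0,1/2)$ and $k\geq\epsilon^{-C}$, some function of the table of $k$ independent uniform elements of each $R_e$ estimates $\tau$ with expected error at most $\epsilon$ on every instance.
\end{proposition}

\begin{proof}[Proof (Theorem~\ref{thm:sampling}).]
Fix an optimal fractional edge cover $w$ of $H$. Let $V_0$ be the set of vertices $v$ with $\beta_v=\sum_{e\ni v}w_e-1>0$. No edge of positive weight lies within $V_0$, since its weight could then be decreased.

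Let $P$ be the vertex set of the first $k_0$ sampled edges, and let $p_u$ be the fraction of edges of $G$ that contain $u$. By~\eqref{eq:agm}, the homomorphisms sending $v\in V_0$ to $u$ contribute at most $p_u^{1+\beta_v}$ to $t(H;G)$. Since $\sum_up_u\leq r$, the expected contribution of those that do not send $V_0$ into $P$ is at most
\[
\sum_{v\in V_0}\sum_up_u^{1+\beta_v}(1-p_u)^{k_0}\leq Ck_0^{-c}.
\]
Choose $k_0$ polynomial in $1/\epsilon$ so that this is at most $\epsilon/2$. There are polynomially many maps $\varphi\colon V_0\to P$. It therefore suffices to estimate the contribution of the extensions of each $\varphi$ to accuracy $\epsilon'$, using $\mathrm{poly}(1/\epsilon')$ further edges.

Group the vertices outside $V_0$ into blocks according to the edges of positive weight that contain them. These edges form an exact cover of the set of blocks. Let $X_b$ be the set of maps from block $b$ to $V(G)$. Let $R_e$ consist of the assignments that, together with $\varphi$, send $e$ to an edge of $G$. Let $Z$ consist of the assignments that extend $\varphi$ to a homomorphism. With $q_e=|R_e|/m(G)$, the contribution of $\varphi$ is $\tau\prod_eq_e^{w_e}$, or zero if some $R_e$ is empty.

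The relation $R_e$ corresponds bijectively to a set of edges of $G$ that can be recognized in the sample. So we can estimate $q_e$ by its empirical frequency. If some $q_e$ is at most $(\epsilon'/C)^{1/w_0}$, the contribution is negligible. Otherwise, rejection sampling supplies uniform elements of each $R_e$ at polynomial cost. Their table is determined by the induced sample, and Proposition~\ref{prop:exact} estimates $\tau$.
\end{proof}

\subsection{Estimating the Value of an Exact Cover}\label{sec:estimating}

Let $\eta_e$ be the uniform distribution on $R_e$, with marginals $\eta_{e,b}$. Define
\[
\pi_b=\sum_{e\ni b}w_e\eta_{e,b},\qquad\pi=\bigotimes_b\pi_b,\qquad L_e(x)=\frac{\eta_e(x_e)}{\prod_{b\in e}\pi_b(x_b)},
\]
after discarding the elements of $X_b$ with $\pi_b$-mass zero. Exactness of the cover gives
\begin{equation}\label{eq:tau}
\tau=\EE_{x\sim\pi}\Big[\one_Z(x)\prod\nolimits_eL_e(x)^{w_e}\Big].
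\end{equation}
Our first lemma shows that only bounded likelihood ratios matter in this expression.

\begin{lemma}\label{lem:tails}
For $K\geq1$ and $e\in\mc E$, the elements of $Z$ with $L_e>K$ contribute at most $K^{-w_0/n^2}$ to $\tau$.
\end{lemma}

We cannot observe $L_e$, but we can certify that it is bounded. Given $x_e$, a \emph{trial} draws $|e|-1$ independent tuples from $\eta_e$. It succeeds if $R_e$ contains every tuple formed by taking each coordinate from $x_e$ or from one of the drawn tuples. Let $\sigma_e(x_e)$ be the probability of success.

\begin{lemma}\label{lem:switch}
We have $\sigma_eL_e\leq w_0^{-n}$ everywhere. For $\gamma\in(0,1)$, the elements of $Z$ with $\sigma_e<\gamma$ for some $e$ contribute at most $C\gamma^c$ to $\tau$.
\end{lemma}

On $R_e$, the ratio $L_e$ is a product of functions of single coordinates. The last lemma uses this to exchange conditional expectations with the fractional powers in~\eqref{eq:tau}.

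\begin{lemma}\label{lem:product}
Let $g_1,\ldots,g_n\geq0$ be independent random variables taking finitely many values, and let $\Lambda_e=N_e^{-1}\prod_{b\in e}g_b$ for constants $N_e>0$. If $K\geq1$ and $\PP[\Lambda_e\geq K]\leq\alpha$ for all $e$, then
\[
\Big|\EE\prod\nolimits_e\min(\Lambda_e,K)^{w_e}-\prod\nolimits_e\big(\EE\min(\Lambda_e,K)\big)^{w_e}\Big|\leq CK^n\alpha^{w_0/n}.
\]
\end{lemma}

\begin{proof}[Proof (Proposition~\ref{prop:exact}).]
The $[0,1]$-valued functions of the table form a compact convex set, and the expected error on each instance is convex and continuous on it. By the minimax theorem and compactness, it suffices to find a good estimator when the instance is drawn from an arbitrary known, finitely supported prior. Fix such a prior. Probabilities below include the choice of the instance.

Let $0<\delta<\gamma<1/3$ be parameters, and set $K=2w_0^{-n}/\gamma$. We write $A\approx A'$ when $\EE|A-A'|\leq CK^C\delta^c$.

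\paragraph{Step 1: Truncation.} Run $J=\lceil\gamma^{-2}\log(1/\delta)\rceil$ trials for each $e$. Let $\chi_e$ indicate that at least $2\gamma J$ of them succeed, which forces $x_e\in R_e$. By Hoeffding's inequality and Lemma~\ref{lem:switch}, for each fixed instance and $x$ we have
\begin{equation}\label{eq:filter}
L_e(x)>K/2\ \Rightarrow\ \PP[\chi_e=1]\leq\delta,\qquad\quad\sigma_e(x_e)\geq3\gamma\ \Rightarrow\ \PP[\chi_e=0]\leq\delta.
\end{equation}
Put $f_b=1/\pi_b$ and $\lambda_e(x)=\min\big(K,|R_e|^{-1}\prod_{b\in e}f_b(x_b)\big)$, which equals $\min(K,L_e)$ on $R_e$. For $x\sim\pi$ define
\[
\tau_1=\EE\Big[\one_Z(x)\prod\nolimits_e(\chi_e\lambda_e)^{w_e}\,\Big|\,\text{instance}\Big]\in[0,1].
\]
By~\eqref{eq:tau},~\eqref{eq:filter} and Lemma~\ref{lem:switch}, we have $|\tau-\tau_1|\leq C(\gamma^c+\delta)$. It remains to estimate $\tau_1$.

\paragraph{Step 2: Hidden labels.} Let $Q=\lceil nK/\delta\rceil$. Give $x_b\sim\pi_b$ the label $\ell_b\in[Q]$ recording which of $Q$ equally likely quantile bins contains $f_b(x_b)$, with ties broken at random. Let $g_b(j)$ be the least value of $f_b$ in bin $j$, with $g_b(Q+1)=\infty$, and set $\Lambda_e(\ell)=|R_e|^{-1}\prod_{b\in e}g_b(\ell_b)$. Then $\lambda_e(x)$ lies between $\min(K,\Lambda_e(\ell))$ and $\min(K,\Lambda_e(\ell+(1,\ldots,1)))$. Telescoping along the diagonals of $[Q]^e$ shows that these bounds differ by at most $nK/Q\leq\delta$ in expectation.

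Let $\theta$ be the list consisting of $\tau_1$ and all the numbers $\min(K,\Lambda_e(\ell))$, rounded down to multiples of $\delta$. It is a function of the instance with $\Ent(\theta)\leq(K/\delta)^C$. For each value of $\theta$, fix one instance having that value. Denote its functions $\Lambda_e$ by $\Lambda_e^\theta$, and set $\lambda_e^\theta=\min(K,\Lambda_e^\theta)$. Then
\begin{equation}\label{eq:labels}
\EE|\lambda_e(x)-\lambda_e^\theta(\ell)|\leq2\delta,\qquad\PP[\chi_e=1,\ \Lambda_e^\theta(\ell)\geq K]\leq3\delta.
\end{equation}
The second bound follows from the first, Markov's inequality and~\eqref{eq:filter}.

\paragraph{Step 3: Pinning.} A \emph{packet} consists of a labeled point $(x,\ell)$ with $x\sim\pi$ and, for each $e$, a tuple $y_e\sim\eta_e$ and the tuples for $J$ trials. All of these are drawn independently given the instance. Take $T$ reference packets and one fresh packet. From now on $x,\ell,y_e$ refer to the fresh one. Define the following tables, none of which includes labels:
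\begin{itemize}
\item $O$ is the table of the reference packets;
\item $O^b$ is the table of the reference packets and $x_b$;
\item $O^+$ is the table of all $T+1$ packets.
\end{itemize}
For $i\leq T$, let $\Theta$ consist of $\theta$ and the labels in the first $i$ reference packets. We claim that some $i\leq T\leq(K/\delta)^C$ satisfy
\begin{equation}\label{eq:pin}
I(\Theta;O^+\mid O)+\sum\nolimits_bI(\ell_b;\,O^+,\ell_{-b}\mid\Theta,O^b)\leq\delta.
\end{equation}

To see this, write $u_b(i,T)=\Ent(\ell_b\mid\Theta,O^b)\in[0,\log Q]$. Replacing $(x_b,\ell_b)$ in the fresh packet by an independent copy turns that packet into one more labeled reference packet. Hence $\Ent(\ell_b\mid\Theta,O^+,\ell_{-b})\geq u_b(i+1,T+1)$, and the $b$th summand in~\eqref{eq:pin} is at most $u_b(i,T)-u_b(i+1,T+1)$. The first term in~\eqref{eq:pin} is the decrease in $\Ent(\Theta\mid O)$ when $T$ increases by one. Set $T=i+j$ and average over $0\leq i<T_1$ and $0\leq j<T_2$. The summands telescope in $i$ and the first term telescopes in $j$, so the average is at most
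\[
\frac{n\log Q}{T_1}+\frac{\Ent(\theta)+nT_1\log Q}{T_2}.
\]
Choosing $T_1$ and then $T_2$ polynomially large proves the claim. Fix such $i$ and $T$.

\paragraph{Step 4: Averaging over the labels.} Given $\mc F=(\Theta,O^+)$, draw $\ell_1',\ldots,\ell_n'$ independently, with $\ell_b'$ following the conditional law of $\ell_b$ given $(\Theta,O^b)$. The expected relative entropy of the conditional law of $\ell$ given $\mc F$, with respect to that of $\ell'$, is
\[
\sum\nolimits_b\Ent(\ell_b\mid\Theta,O^b)-\Ent(\ell\mid\mc F)\leq\sum\nolimits_b\big[\Ent(\ell_b\mid\Theta,O^b)-\Ent(\ell_b\mid\mc F,\ell_{-b})\big]\leq\delta.
\]
By Pinsker's inequality, $(\mc F,\ell)$ and $(\mc F,\ell')$ are within $\sqrt\delta$ in total variation. Define
\[
M_e=\chi_e\,\EE[\lambda_e^\theta(\ell')\mid\mc F]\in[0,K].
\]
This is a function of $\Theta$ and of the table $O^e$ of the reference packets, $x_e$, and the fresh trials for $e$. We set it to zero at arguments of probability zero.

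The variable $\theta$ determines $\tau_1$ to within $\delta$, and the fresh packet is independent of $(\Theta,O)$ given the instance. Therefore
\begin{equation}\label{eq:stepfour}
\begin{aligned}
\tau_1\approx\EE[\tau_1\mid\Theta,O]&\approx\EE\Big[\one_Z(x)\prod\nolimits_e\big(\chi_e\lambda_e^\theta(\ell')\big)^{w_e}\,\Big|\,\Theta,O\Big]\\
&\approx\EE\Big[\one_Z(x)\prod\nolimits_eM_e^{w_e}\,\Big|\,\Theta,O\Big].
\end{aligned}
\end{equation}
The second approximation uses~\eqref{eq:labels} and the total variation bound. The third is Lemma~\ref{lem:product} applied conditionally on $\mc F$, with $\alpha=\max_e\PP[\Lambda_e^\theta(\ell')\geq K\mid\mc F]$. Here $\EE[\alpha\prod_e\chi_e]\leq C\sqrt\delta$, again by~\eqref{eq:labels} and the total variation bound.

\paragraph{Step 5: Removing the hidden information.} We show that $M_e$ is approximately a likelihood ratio between two tables, and deduce that it hardly depends on $\Theta$. Let $\widetilde O^e$ and $\widetilde\chi_e$ be defined like $O^e$ and $\chi_e$, with $y_e$ in place of $x_e$. Uniformly over functions $\Phi$ with values in $[0,1]$,
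\begin{equation}\label{eq:ratio}
\EE\big[\widetilde\chi_e\Phi(\Theta,\widetilde O^e)\big]=\EE\big[L_e\chi_e\Phi(\Theta,O^e)\big]\approx\EE\big[M_e(\Theta,O^e)\Phi(\Theta,O^e)\big].
\end{equation}
Indeed, replacing $L_e$ by $\lambda_e$ costs at most $\PP[\widetilde\chi_e=1,L_e(y_e)>K]\leq\delta$. We then replace $\lambda_e$ by $\lambda_e^\theta(\ell)$ and $\ell$ by $\ell'$.

Let $\Theta'$ be drawn from the conditional law of $\Theta$ given $O$, independently of everything else. By~\eqref{eq:pin}, the pairs $(\Theta,O^+)$ and $(\Theta',O^+)$ are within $\sqrt\delta$ in total variation. So the two ends of~\eqref{eq:ratio} remain close when $\Theta$ is replaced by $\Theta'$. Evaluate all functions at $\Theta'$, and let a bar denote averaging over $\Theta'$. Applying~\eqref{eq:ratio} to $\Phi$ and to $\overline\Phi$ gives
\[
\EE[M_e\Phi]\approx\EE\big[\widetilde\chi_e\Phi(\Theta',\widetilde O^e)\big]=\EE\big[\widetilde\chi_e\overline\Phi(\widetilde O^e)\big]\approx\EE[M_e\overline\Phi]=\EE[\overline M_e\Phi].
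\]
Take $\Phi=\one[M_e>\overline M_e]$. Since $M_e-\overline M_e$ has mean zero, we get $M_e(\Theta',O^e)\approx\overline M_e(O^e)$. The total variation bound then gives $M_e(\Theta,O^e)\approx\overline M_e(O^e)$.

We may thus replace $M_e$ by $\overline M_e$ in~\eqref{eq:stepfour}. The integrand becomes a function of $O^+$ bounded by $K^n$, so~\eqref{eq:pin} lets us drop the conditioning on $\Theta$:
\[
\tau_1\approx\EE\Big[\one_Z(x)\prod\nolimits_e\overline M_e^{\,w_e}\,\Big|\,O\Big].
\]
The right side is a function of $O$ that estimates $\tau$ with expected error at most $C\gamma^c+CK^C\delta^c$. Take $\gamma$ to be a large power of $\epsilon$, and $\delta$ a large power of $\gamma$. Since $\pi_b$ is a known mixture of marginals of the $\eta_e$, the table $O$ can be generated from polynomially many uniform elements of the relations. Averaging over the mixture choices gives a deterministic estimator with no larger error.
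\end{proof}

\subsection{Property Testing}\label{sec:testing}

A bounded parameter $f$, defined on $r$-graphs or only on graphs, is \emph{edge-testable} if for every $\epsilon>0$ there are $k$ and a function $g$ such that $\EE|g(\Smp_k[G])-f(G)|\leq\epsilon$ whenever $m(G)$ is sufficiently large.

\begin{corollary}\label{cor:testing}
The following are equivalent for a bounded parameter $f$.
\begin{enumerate}
\item The parameter $f$ is edge-testable.
\item The values $f(G_n)$ converge along every edge-convergent sequence.
\item For each $\epsilon>0$, some linear combination of cover densities is within $\epsilon$ of $f(G)$ whenever $m(G)$ is sufficiently large.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement implies the second as in the proof of Theorem~\ref{thm:equiv}, and the third implies the first by Theorem~\ref{thm:sampling}.

Assume the second statement. The limits of the vectors $(t(H;G_n))_H$ along edge-convergent sequences form a compact set. By Theorem~\ref{thm:equiv} and interleaving of sequences, $f$ induces a function on this set, and a diagonal argument shows that it is continuous. Cover densities include the constant $1$ and are closed under products, by taking disjoint unions. The Stone--Weierstrass theorem gives a linear combination within $\epsilon/2$ of the induced function. If its error exceeded $\epsilon$ on arbitrarily large $G$, an edge-convergent subsequence would give a contradiction.
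\end{proof}

For example, let $s(G)$ be the spectral radius of a graph divided by $\sqrt{m(G)}$. The cycle $C_{2j}$ satisfies $s^{2j}\leq t(C_{2j};\cdot)\leq s^{2j-2}$, so $s$ is edge-testable.

By Theorem~\ref{thm:limits}, the maximum of any edge-testable parameter over graphs with a given number of edges converges to its maximum over stratified graphons. For the normalized number of copies of one graph, the existence of this limit is due to~\cite{KSWZ}.

\subsection{Missing Proofs from Section~\ref{sec:sampling}}\label{sec:missing}

\begin{proof}[Proof (Lemma~\ref{lem:tails}).]
Suppose the elements in question contribute $\tau'>0$, and let $Y$ be uniform on them. Then $\log(1/\tau')=\Delta_1+\Delta_2$, where
\[
\Delta_1=\sum\nolimits_{e'}w_{e'}\KL(Y_{e'}\|\eta_{e'}),\qquad\Delta_2=\sum\nolimits_{e'}w_{e'}\Ent(Y_{e'})-\Ent(Y).
\]
For any ordering $\prec$ of $[n]$, the chain rule expresses $\Delta_2$ as a sum of nonnegative terms:
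\[
\Delta_2=\sum_b\sum_{e'\ni b}w_{e'}\big[\Ent(Y_b\mid Y_a:a\prec b,\,a\in e')-\Ent(Y_b\mid Y_a:a\prec b)\big].
\]
Given $a<b$, use an ordering that begins $1,\ldots,a,b$, and keep the term of some $e'$ containing $b$ but not $a$. This gives $w_0I(Y_a;Y_b\mid Y_1,\ldots,Y_{a-1})\leq\Delta_2$. Summing over $a<b$, we obtain
\[
\sum_{b\in e}\Ent(Y_b)-\Ent(Y_e)\leq\sum_{b=1}^n\Ent(Y_b)-\Ent(Y)\leq n^2\Delta_2/w_0.
\]
Convexity and data processing give $\KL(Y_b\|\pi_b)\leq\Delta_1$. Since $\log|R_e|\geq\Ent(Y_e)$, we conclude that
\[
\log K\leq\EE\log L_e(Y)\leq\sum_{b\in e}\big[\Ent(Y_b)+\KL(Y_b\|\pi_b)\big]-\Ent(Y_e)\leq\frac{n^2}{w_0}\log\frac1{\tau'}.\qedhere
\]
\end{proof}

\begin{proof}[Proof (Lemma~\ref{lem:switch}).]
Let $s=|e|$ and index the coordinates of $e$ by $\mathbb Z/s$. Put $y^0=x_e$, and let $y^1,\ldots,y^{s-1}$ form a successful trial. The tuples $z^j=(y_b^{b-j})_b$, for $j\in\mathbb Z/s$, lie in $R_e$ and determine the trial. The $j$th coordinate of $z^j$ is $x_j$, so there are at most $|R_e|\eta_{e,j}(x_j)$ choices for $z^j$. Hence $\sigma_e(x_e)|R_e|^{s-1}\leq|R_e|^s\prod_j\eta_{e,j}(x_j)$. Since $\eta_{e,j}\leq\pi_j/w_0$, the first claim follows.

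For the second claim, let $K\geq1$ and $q=(n+1)/w_0$. By Lemma~\ref{lem:tails}, the elements with some $L_e>K$ contribute at most $CK^{-c}$. Among the rest, those with some $L_e<K^{-q}$ contribute at most $1/K$ by~\eqref{eq:tau}. It remains to consider the sets $A_e=\{x_e:L_e\geq K^{-q},\ \sigma_e<\gamma\}\subseteq R_e$.

Draw $s$ independent tuples, and consider the event that all their recombinations lie in $A_e$. If the tuples have law $\pi_e=\bigotimes_{b\in e}\pi_b$, then Jensen's inequality in each coordinate shows that this event has probability at least $\pi_e(A_e)^{s^s}$. If they have law $\eta_e$, its probability is therefore at least $K^{-qs}\pi_e(A_e)^{s^s}$. It is also at most $\gamma$, by the definition of $A_e$. The remaining contribution is thus at most
\[
K^n\sum\nolimits_e\pi_e(A_e)\leq CK^C\gamma^{1/n^n}.
\]
Taking $K$ to be a small power of $1/\gamma$ proves the claim.
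\end{proof}

\begin{proof}[Proof (Lemma~\ref{lem:product}).]
We may assume $\alpha<1$. Let $q_b$ be the largest value with $\PP[g_b\geq q_b]>\alpha^{1/n}$. The event that $g_b\geq q_b$ for all $b\in e$ has probability greater than $\alpha$, so $N_e^{-1}\prod_{b\in e}q_b<K$.

Replace each $g_b$ by $g_b\one[g_b\leq q_b]$. This alters the variables with probability at most $n\alpha^{1/n}$, so it changes both expressions in the lemma by at most $CK^n\alpha^{w_0/n}$. Now every $\Lambda_e$ is less than $K$. By independence and exactness of the cover, both expressions equal $\prod_b\EE g_b\big/\prod_eN_e^{w_e}$.
\end{proof}

\section{Cover-Consistent Random Graph Models}\label{sec:models}

In Section~\ref{sec:consistency} we derive Theorem~\ref{thm:definetti} and its consequences from the following representation, which we prove in Section~\ref{sec:rep}.

\begin{proposition}\label{prop:rep}
Every local cover-consistent model is sampled from a finite graph or from a stratified graphon.
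\end{proposition}

\subsection{Cover Consistency}\label{sec:consistency}

View a cover-consistent model as an infinite list of edges $e_i=(x_i,y_i)$. Let $P_{ij}$ record the equalities and adjacencies between the endpoints of $e_i$ and those of $e_j$. Write $\Smp_I$ for the covered graph induced by a finite set $I$ of indices.

Let $F,F'$ be two covers, indexed by $I$, of the same graph. On the event $\Smp_I=F$, we can \emph{relist} the edges indexed by $I$ according to $F'$. For each finite $J$ disjoint from $I$, this is a bijection from the values of $\Smp_{I\cup J}$ that extend $F$ to those that extend $F'$. It preserves the underlying graph, and hence it preserves probabilities.

The array $(P_{ij})$ is jointly exchangeable, so it has an Aldous--Hoover representation. We first show that relisting is compatible with the latent variables.

\begin{lemma}\label{lem:relist}
Relisting on $I$ preserves probabilities conditionally on $U_\emptyset$ and on all $U_j,U_{jl}$ with $j,l\notin I$.
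\end{lemma}

\begin{proof}
Let $\Phi$ be a function of $\Smp_{I\cup J}$, and set
\[
Y=\one[\Smp_I=F]\,\Phi(\text{relisted }\Smp_{I\cup J})-\one[\Smp_I=F']\,\Phi(\Smp_{I\cup J}).
\]
Define $Y'$ in the same way, with $I$ replaced by a copy disjoint from $I\cup J$. Relisting on $I$ does not affect $Y'$, so $\EE[YY']=0$. Given $\mc U=(U_\emptyset,U_j,U_{jl})_{j,l\in J}$, the variables $Y$ and $Y'$ are independent and identically distributed. Thus $\EE\big[\EE[Y\mid\mc U]^2\big]=0$. Since $J$ and $\Phi$ are arbitrary, the lemma follows.
\end{proof}

In particular, the conditional model given $U_\emptyset$ is almost surely local and cover-consistent. If the original model is local, then $\PP[\Smp_k=F\mid U_\emptyset]$ has variance zero, so we may fix a typical value of $U_\emptyset$.

\begin{proof}[Proof (Theorem~\ref{thm:definetti}).]
The first two assertions follow from Proposition~\ref{prop:rep}, Theorem~\ref{thm:limits}(2) and~\eqref{eq:ind}. Conditioning on $U_\emptyset$ gives the mixture. The local cover-consistent models form a compact set, on which the probabilities $\PP[\Smp_k=F]$ separate points. By locality, their span is an algebra containing the constants. The Stone--Weierstrass theorem shows that the mixing measure is unique.
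\end{proof}

De Finetti theorems give hierarchies of bounds for optimization problems over inputs of all sizes~\cite{LC2}, and ours does so for graphs with a given number of edges. Let $f$ be a function on covered graphs with $k$ listed edges. If the smallest edge cover of a graph $F$ has size $N\geq k$, let $f_N(F)$ be the average of $f(\Smp_k)$ over the covers of $F$ by lists of $N$ edges. Let $b_N$ be the minimum of $f_N(F)$ over the finitely many such $F$.

\begin{corollary}\label{cor:hierarchy}
We have $b_N\leq\min_{\bW}\EE f(\Smp_k[\bW])$ for all $N\geq k$, and $b_N$ converges to this minimum. Thus every strict linear inequality in sample probabilities that holds for all limits has a finite certificate.
\end{corollary}

\begin{proof}
By~\eqref{eq:ind}, the graph underlying $\Smp_N[G]$ has a cover by fewer than $N$ edges with probability $O(1/m(G))$. Hence $\Smp_N[\bW]$ is a uniform cover of a random graph whose smallest cover has size $N$. This gives the inequality.

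Conversely, take a uniform cover of a graph attaining $b_N$. By relisting, its restrictions to at most $N$ indices are cover-consistent, and it has no repeated edge. Any subsequential limit as $N\to\infty$ is a cover-consistent model without repeated edges. By Theorem~\ref{thm:definetti} it is a mixture of samples of stratified graphons, so $\liminf_Nb_N$ is at least the minimum.
\end{proof}

\begin{proposition}\label{prop:counter}
Some local cover-consistent model of $3$-graphs is not a limit of samples of finite $3$-graphs.
\end{proposition}

\begin{proof}
Let the $e_i$ be disjoint triples, each independently red or blue with equal probability. Add the edge $(u,v,z)$ whenever $u,v$ are distinct vertices of one red triple and $z$ lies in a blue triple. Then forget the colors. A cover by $k$ edges of the first $3k$ vertices is a partition, and no edge contains exactly one vertex of a red triple. So this cover is unique up to order, and the model is local and cover-consistent.

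Let $H$ be induced by two red triples and one blue triple. Give weight $1/2$ to these triples and $1/24$ to the other $36$ edges. This is an exact cover of the nine vertices, of total weight $\rho^*(H)=3$. If the samples of $G_n$ converged to the model, then~\eqref{eq:ind} would give $\liminf_nt(H;G_n)\geq1/8$. Apply Lemma~\ref{lem:switch} with every $R_e$ equal to $G_n$. Together with~\eqref{eq:agm}, it gives a constant $\gamma>0$ such that a fraction bounded away from zero of the edges of $G_n$ have $\sigma_e\geq\gamma$. Thus, with probability bounded away from zero, all recombinations of three random edges are edges. In the model no edge meets three different triples, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rep}}\label{sec:rep}

Fix an Aldous--Hoover representation without $U_\emptyset$. We call the positions $x_i,y_i$ \emph{slots}. We write $s\equiv s'$ if two slots hold the same vertex, and $s\sim s'$ if they hold adjacent vertices.

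\paragraph{Step 1: Types.} The \emph{row} of a slot $s$ of $e_i$ lists its equalities and adjacencies with each $e_j$, for $j\neq i$. Its \emph{type} $[s]$ is the function sending $u\in[0,1]$ to the conditional law of the $j$th entry of the row, given $U_i$ and $U_j=u$. This is an element of a separable $L^1$ space, determined by $U_i$.

By the law of large numbers, the type is also almost surely a fixed function of the row and the variables $U_j$, even when finitely many indices are omitted. By Lemma~\ref{lem:relist}, relisting therefore preserves probabilities when types are carried along with the vertices.

The probability $\PP[x_1\sim x_2\mid U_1,U_2]$ is a function of $([x_1],U_2)$, and also a function of $(U_1,[x_2])$. Since $U_1$ and $U_2$ are independent, it equals $W([x_1],[x_2])$ for a symmetric function $W$. Reversing an edge is a relisting, so the same formula holds for any two slots of distinct edges.

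\paragraph{Step 2: Hubs.} Call a type a \emph{hub type} if a slot of that type coincides with a slot of another edge with positive probability. Coinciding slots have equal rows, so almost surely they have the same type, which is a hub type. It follows that hub types are atoms of the distribution of types. Conversely, if slots of two edges have the same hub type, then by independence of their rows some third slot almost surely coincides with both.

We may thus identify the hub types with a countable set $\mc H$ of vertices. All other vertices occupy a single slot. A hub $v$ occupies infinitely many slots, so $W([s],v)\in\{0,1\}$, and the type of $s$ determines its neighbors in $\mc H$.

Replacing the vertex in slot $x_1$ by the vertex in slot $x_3$ is a relisting from $\{x_1\equiv x_2,\ y_1\sim x_3\}$ onto $\{x_1\equiv x_3,\ y_1\sim x_2\}$. The second event forces $x_3$ to be a hub. Hence, when $x_1$ is a hub, all neighbors of $y_1$ are hubs. Next take $x_2=v$ and $x_3=v'$ to be hubs, and cancel the probabilities of these two events. For every set $A$ of types adjacent to both $v$ and $v'$, we get
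\begin{equation}\label{eq:hub}
\PP[x_1=v,\ [y_1]\in A]=\PP[x_1=v',\ [y_1]\in A].
\end{equation}

Suppose first that $\PP[e_1=e]=p>0$ for a pair $e$ of hubs. The relisting $(e_1,e_1,e_3)\mapsto(e_1,e_3,e_3)$ gives $p^2\,\PP[e_3\in A]=p\,\PP[e_2=e_3\in A]$ for every set $A$ of pairs of types. So all listed edges join hubs, and each pair of hubs has probability $0$ or $p$. Thus $e_1$ is uniform on a finite graph $G$. By~\eqref{eq:hub}, all adjacent pairs of hubs belong to $G$. The model is $(\Smp_k[G])$, and we are done.

Assume from now on that no listed edge joins two hubs. Let $B_1\subseteq\mc H$ be the neighborhood of $y_1$ when $x_1$ is a hub. By~\eqref{eq:hub},
\[
\EE\big[|B_1|;\,x_1=v\big]=\sum\nolimits_{v'}\PP[x_1=v',\ v\in B_1]\leq1,
\]
so $B_1$ is finite. Moreover, $c_B=\PP[x_1=v,\ B_1=B]$ does not depend on $v\in B$. The edges at hubs are therefore as in Definition~\ref{def:strat}.

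\paragraph{Step 3: The core.} Let $\eta$ be the law of $([x_1],[y_1])$, restricted to pairs containing no hub. It is a symmetric subprobability measure, whose marginal we denote by $\pi$. For $k\geq3$, let $A_k$ be the event that $e_1,\ldots,e_k$ contain no hub and $y_i\sim x_{i+1}$ for all $i$ modulo $k$. Its conditional probability given $U_1$ is a symmetric function $\sigma_k([x_1],[y_1])$. Define the \emph{core} to be the set of pairs of types at which some $\sigma_k$ is positive. Let $\eta_c$ be the restriction of $\eta$ to the core.

Relisting the $i$th edge as $(x_{i+1},y_i)$ maps $A_k$ onto the analogous event $A_k'$ on which $y_i\sim x_{i-1}$ for all $i$. Let $\Phi(s,s')$ be any bounded function of the types of two slots, their rows against indices greater than $k$, and the latent variables of those indices. Lemma~\ref{lem:relist} gives
\begin{equation}\label{eq:cycle}
\EE\big[\sigma_k([x_1],[y_1])\,\Phi(x_1,y_1)\big]=\EE\big[\one_{A_k'}\Phi(x_k,y_1)\big].
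\end{equation}
We draw three conclusions.
\begin{enumerate}[(a)]
\item The event $A_k'$ implies $x_k\sim y_1$. Taking $\Phi$ to depend only on types gives $\sigma_k\eta\leq W\,(\pi\otimes\pi)$. Hence $\eta_c=L\,(\pi\otimes\pi)$ for a symmetric density $L$ that vanishes where $W$ does.

\item\label{item:split} The slots $x_k$ and $y_1$ belong to different edges. So the right side of~\eqref{eq:cycle} is unchanged if $\Phi$ is averaged over two independent rows with the laws prescribed by the types. The same then holds for the left side. Thus, given the types of a core edge and the latent variables of the other edges, its two rows are independent with the prescribed laws.

\item On $A_k$ and $A_k'$, all $k$ edges almost surely lie in the core. Comparing the densities of the types before and after relisting gives, for $\pi^{\otimes2k}$-almost all types $x_i,y_i$,
\begin{equation}\label{eq:cyclic}
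\prod_{i=1}^kL(x_i,y_i)\,W(y_i,x_{i+1})=\prod_{i=1}^kW(x_i,y_i)\,L(y_i,x_{i+1}).
\end{equation}
\end{enumerate}

\paragraph{Step 4: Factorization.} Let $\Omega$ be the set of types $x$ with $\int L(x,y)\,d\pi(y)>0$. Consider the bipartite graph between two copies of $\Omega$ whose edges are the pairs with $L>0$. Give a step from $x$ on the left to $y$ on the right the value $\log(L/W)(x,y)$, and give the reverse step the opposite value. By~\eqref{eq:cyclic}, almost every closed walk of length at least six has total value zero.

Fix a typical point $z$. Let $V_z$ be the set of points joined to $z$ by a positive measure of walks of some length at least three. This set has positive measure. Two such walks form a closed walk, so almost everywhere their value depends only on the endpoint. Appending a step shows that almost no edge leaves $V_z$, and that the values of steps inside $V_z$ are differences of this function of the endpoint. Countably many disjoint sets $V_z$ exhaust the two copies of $\Omega$ up to a null set.

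Hence $(L/W)(x,y)=a_1(x)a_2(y)$ almost everywhere on $\{L>0\}$, for positive measurable functions $a_1,a_2$. By symmetry, $a=\sqrt{a_1a_2}$ satisfies
\begin{equation}\label{eq:factor}
L(x,y)=a(x)a(y)\,W(x,y)\,\one[L(x,y)>0].
\end{equation}
Let $\mu$ be the $\sigma$-finite measure $a\,d\pi$ on $\Omega$.

\paragraph{Step 5: Heights.} For pairs of types $\xi=(x,y)$ and $\xi'=(x',y')$, set $Q(\xi,\xi')=W(y,x')$. Write $\xi\leadsto\xi'$ if $Q^j(\xi,\xi')>0$ for some $j\geq1$, where powers are taken with respect to $\eta$. This relation is transitive on almost all triples, and it is a symmetric function of $(y,x')$. So there is a function $d$ with values in $[0,1]$ such that the descendants of $\xi$ have measure $d(y)$ and its ancestors have measure $d(x)$. In the edge $\xi$, give $x$ the height $d(y)-d(x)$, and give $y$ the opposite height.

For almost all $\xi,\xi'$ with $W(y,x')>0$, transitivity shows that, up to null sets, the descendants of $\xi'$ are descendants of $\xi$ and the ancestors of $\xi$ are ancestors of $\xi'$. Therefore
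\begin{equation}\label{eq:monotone}
d(y)\geq d(y')\qquad\text{and}\qquad d(x)\leq d(x').
\end{equation}
The heights of $y$ and $x'$ thus have sum at most zero. Equality requires $\xi$ and $\xi'$ to have the same descendants and the same ancestors.

Partition the pairs of types according to these two sets, taken modulo null sets. Almost every $(\xi,\xi')$ for which equality holds lies in $\mc C\times\mc C$ for a class $\mc C$ of positive measure. On $\mc C\times\mc C$, the indicator of $\leadsto$ depends on neither argument, so it is almost everywhere constant. If $Q>0$ on a subset of $\mc C\times\mc C$ of positive measure, this constant is one. Then $\xi'\leadsto\xi''\leadsto\xi$ for almost all $\xi''\in\mc C$, so the step from $\xi$ to $\xi'$ extends to a positive measure of cycles of length at least three. We conclude that in the case of equality both edges lie in the core, and $L(y,x')>0$ by~\eqref{eq:cyclic}.

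For almost all $x,y,y'$ with $L(x,y)L(x,y')>0$, apply~\eqref{eq:monotone} to $y$ and $\xi'=(x,y')$, and then exchange $y$ and $y'$. This gives $d(y)=d(y')$. So the height of a slot in a core edge is a function $h$ of its type. By the previous paragraph, $\{L>0\}$ agrees almost everywhere on $\Omega^2$ with the set where $W>0$ and $h(x)+h(y)=0$. Together with~\eqref{eq:factor}, this gives
\[
\eta_c=W_0\,(\mu\otimes\mu).
\]

\paragraph{Step 6: Assembling the limit object.} Let $D\subseteq[0,1]$ be the set of values of $U_i$ for which $e_i$ contains no hub and is not in the core. Let $\nu$ be Lebesgue measure on $D$. Define $\kappa$ as follows:
\begin{itemize}
\item for two dust units, use the law of $P_{ij}$ given $U_i$ and $U_j$;
\item for a core unit $x$ and a dust unit $u$, use the value $x(u)$ of the type $x$;
\item for two core units $x$ and $y$, place an edge with probability $W(x,y)$.
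\end{itemize}
Step 5 and the symmetry of $\eta$ verify the conditions on heights. The three kinds of edges have total probability one. We have thus defined a stratified graphon $\bW$.

It remains to compare $\Smp_k$ with $\Smp_k[\bW]$. Take a core edge of $\Smp_k$. Replace each of its slots by the first slot of a new auxiliary edge, whose latent variable is drawn conditionally on that slot having the required type, and declare the two new slots adjacent. By conclusion~\ref{item:split} of Step 3, this does not change the law of $\Smp_k$. Since $\eta_c\ll\pi\otimes\pi$, the joint law of the remaining and auxiliary latent variables is absolutely continuous. That conclusion therefore still applies, and we can treat the core edges one after another.

At the end, distinct units have distinct indices, so units from different edges are joined independently according to $\kappa$. Reversing edges at random does not change the law of a cover-consistent model. Hence $\Smp_k$ has the law of $\Smp_k[\bW]$. \qed

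\section{Conclusions and Future Directions}

Induced edge samples carry the same asymptotic information as homomorphism counts at their extremal scale, in hypergraphs of every density. For graphs, their limits are the stratified graphons, and cover consistency characterizes the resulting models. The following questions remain open.

\begin{enumerate}[font=\textbf,align=left]
\item[(Optimal and efficient estimation)] Do $O_H(\epsilon^{-2})$ edges suffice in Theorem~\ref{thm:sampling}? Can the estimate be computed in time polynomial in $1/\epsilon$?

\item[(Hypergraph limit objects)] Proposition~\ref{prop:counter} shows that fractional covers impose constraints on hypergraph limits beyond cover consistency. Do such constraints give a complete characterization?

\item[(A metric and a rate)] Is there an analog of the cut metric for stratified graphons that describes when two of them have the same samples? How quickly do the bounds in Corollary~\ref{cor:hierarchy} converge?
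\end{enumerate}

\end{document}
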